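\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\def\s{\sigma}
\def\a{\alpha}
\def\b{\beta}
\def\k{\kappa}
\def\l{\lambda}
\def\th{\theta}
\def\Lb{\mathbb{L}}
\def\Ec{\mathcal{E}}
\def\Tc{\mathcal{T}}
\def\Rc{\check{R}}
\def\Alt{\mathrm{Alt}}

\begin{document}

\title{Exact solution of the elliptic $\mathbb{Z}_n$ spin chain with unconstrained boundary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The open $\mathbb{Z}_n$ Belavin chain, whose $n=2$ member is the XYZ chain, is solved for all $n$ and all lengths $N$, with an independent $(n+1)$-parameter non-diagonal K-matrix at each end. The transfer matrices are collected into one even theta function of two variables, which has a scalar boundary value and obeys an operator identity at the inhomogeneous points. Outside explicit resonances, the solutions of the resulting functional relations are proved to be exactly the eigenvalues, with the correct multiplicities. This includes the homogeneous chain, for which a $T-Q$ relation with $N$ unknowns and no inhomogeneous term, and Bethe ansatz equations of product form, are derived.
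\end{abstract}

\section{Introduction}

Elliptic models occupy a special place among exactly solvable systems, since many trigonometric and rational models arise as their limits. The basic examples are Baxter's eight-vertex model \cite{Bax82} and its extension to higher rank, Belavin's $\mathbb{Z}_n$ model \cite{Bel81}. Sklyanin's construction \cite{Skl88} turns solutions of the reflection equation into integrable open chains. Their spectrum is a separate problem: non-diagonal boundaries usually leave no reference state, and the conventional Bethe ansatz then requires the parameters of the two ends to be tied together \cite{Fan96}.

For spin $\frac12$ this restriction was removed by Cao, Yang, Shi and Wang \cite{Cao13}. They derived an operator product identity for the open XXZ and XYZ chains and solved it by $T-Q$ relations with an inhomogeneous term. Their evidence for completeness was numerical. Separation of variables gave complete descriptions for generic inhomogeneities, both for the XXZ chain \cite{Kit14} and for the XYZ chain \cite{Fal14,Nic24}.

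Less is known in higher rank. The off-diagonal Bethe ansatz has been applied to the open rational $su(n)$ chain \cite{Cao14}, the open trigonometric $su(3)$ chain \cite{Li16} and the periodic Belavin chain \cite{Hao16}. Maillet and Niccoli \cite{Mai19} constructed separated bases for the open rational $gl_n$ chain and characterized the complete spectrum for $gl_3$. For the open Belavin chain, the closest works are those of Yang and Sasaki \cite{Yan04} and Yang and Zhang \cite{Yan08}. They use the K-matrices of Fan, Hou, Li and Shi \cite{Fan98}, keep only $n+1$ of the $2n+2$ boundary parameters independent, and take $N$ divisible by $n$. To our knowledge the unconstrained chain has not been solved for any $n\geq3$.

The purpose of this paper is to solve it. The Hamiltonian acts on $(\mathbb{C}^n)^{\otimes N}$ as
\begin{equation}
H=\sum_{k=1}^{N-1}\Rc_k'(0)-\frac12 {K^L_1}'(0)+\frac12 {K^R_N}'(0),\label{Ham}
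\end{equation}
where $\Rc$ is Belavin's R-matrix in braid form, and $K^L$, $K^R$ depend on independent parameters $\a_0,\ldots,\a_n$ and $\b_0,\ldots,\b_n$. For $n=2$ this is, up to scale and an additive constant, the XYZ chain with generic boundary fields of \cite{Cao13}. We obtain functional relations valid for every $n\geq2$ and $N\geq1$, prove their completeness under explicit conditions that admit the homogeneous chain (Theorem \ref{T1}), and convert them into a $T-Q$ relation (Theorem \ref{T2}).

Several ideas come from earlier work. We use the realization of the R-matrix on theta functions \cite{Shi92,Fel94}, and our product identities are of the type found in \cite{Cao13,Cao14}. Encoding a difference operator by a function of two variables, and then exchanging their roles, is suggested by the elliptic Fourier transform of Rains \cite{Rai16}; the basis used for this appears in \cite{Ros07}. Bethe equations whose number of levels is set by the length of the chain are familiar from bispectral duality \cite{Muk08}.

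Section 2 introduces the model and its transfer matrices, and Section 3 derives their operator identities. Section 4 proves completeness of the functional relations. Section 5 gives the $T-Q$ relation and the Bethe ansatz equations, and Section 6 concludes. Theta functions and the longer computations are treated in Appendices A--C.

\section{Transfer matrices}

Let $\Lb=\mathbb{Z}+\tau\mathbb{Z}$, let $\eta$ be the crossing parameter, and put $h=\eta/2$. The odd theta function $\s$, the spaces $\Theta_d(s)$ of theta functions and the spaces $\Ec_d$ of even theta functions are described in Appendix A. Inside $\s$, a double sign denotes a product: $\s(a\pm b)=\s(a+b)\s(a-b)$. Computations are made for generic parameters and extended by continuity.

\subsection{R-matrix and K-matrices}

We regard $V(u_1,\ldots,u_M)=\bigotimes_{k=1}^M\Theta_n(u_k-k\eta)$ as a space of functions of $z_1,\ldots,z_M$, and write $z_{ij}=z_i-z_j$. Translating the argument by $s/n$ identifies $\Theta_n(s)$ with $\Theta_n(0)\cong\mathbb{C}^n$. In this way every operator below is also a matrix. The operator
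\begin{equation}
\Rc(u)f(z_1,z_2)=\frac{\s(\eta)\s(z_{12}+u)f(z_1,z_2)+\s(u)\s(z_{12}-\eta)f(z_2,z_1)}{\s(\eta-u)\,\s(z_{12})}\label{R}
\end{equation}
maps $V(u_1,u_2)$ to $V(u_2,u_1)$ when $u=u_1-u_2$. Its matrix depends only on $u$, and its product $R(u)$ with the permutation matrix is Belavin's R-matrix \cite{Shi92,Fel94}. With $\Rc_k$ acting on the factors $k,k+1$, one has $\Rc(0)=1$, $\Rc(u)\Rc(-u)=1$ and
\[
\Rc_1(v)\Rc_2(u+v)\Rc_1(u)=\Rc_2(u)\Rc_1(u+v)\Rc_2(v).
\]

Given $\gamma=(\gamma_0,\ldots,\gamma_n)$ and $p$, set $c=(p+\sum_i\gamma_i)/n$, $a_i=c-\gamma_i$ and $A(z)=\prod_{i=0}^n\s(z-a_i)$. Define $K(u|\gamma):\Theta_n(p+u)\to\Theta_n(p-u)$ by
\begin{equation}
K(u|\gamma)f(z)=\frac{\s(z+u-c)f(z)-\s(2u)f(c+u)A(z)/A(c+u)}{\s(z-u-c)}.\label{K}
\end{equation}
Its matrix is independent of $p$ and symmetric in $\gamma_0,\ldots,\gamma_n$. It multiplies the value $f(a_i)$ by $\s(\gamma_i-u)/\s(\gamma_i+u)$, so $K(0)=1$ and $K(-u)K(u)=1$. Up to transposition, this is the K-matrix of \cite{Fan98} in the form used in \cite{Yan04}. For $n=2$ it is the generic eight-vertex K-matrix \cite{Ina94,Fan96}.

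We take $K^L(u)=K(u|\a)$ and $K^R(u)=K(u|-\b)$. They obey the reflection equations (see Appendix B)
\begin{equation}
\begin{aligned}
\Rc(u-v)K^L_1(v)\Rc(-u-v)K^L_1(u)&=K^L_1(u)\Rc(-u-v)K^L_1(v)\Rc(u-v),\\
\Rc(u-v)K^R_2(u)\Rc(u+v)K^R_2(v)&=K^R_2(v)\Rc(u+v)K^R_2(u)\Rc(u-v).
\end{aligned}\label{RE}
\end{equation}
Associate $\Rc_k(u_k-u_{k+1})$ with the exchange of $u_k$ and $u_{k+1}$, associate $K_1^L(u_1)$ with $u_1\to-u_1$, and $K_M^R(u_M)$ with $u_M\to-u_M$. The equations above are then the Coxeter relations of the affine Weyl group of type $C_M$. Each element $w$ of this group therefore has a well-defined operator $C(w)$.

The quantum space is $V(\th_1,\ldots,\th_N)$, where the $\th_j$ are the inhomogeneous parameters. The basic translations give commuting operators $Y_1,\ldots,Y_N$ on it \cite{Che92}. Explicitly,
\begin{equation}
\begin{aligned}
Y_1&=K_1^L(-\th_1)X(-\th_1)^{-1}K_N^R(\th_1)X(\th_1),\\
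X(\xi)&=\Rc_{N-1}(\xi-\th_N)\cdots\Rc_1(\xi-\th_2),
\end{aligned}\label{Y}
\end{equation}
and $Y_j$ is the conjugate of this expression obtained by moving $\th_j$ to the first place. For $\th_2=\cdots=\th_N=0$ we have $Y_1=1+2\th_1H+O(\th_1^2)$.

\subsection{Boundary states and fused transfer matrices}

Introduce $n$ auxiliary spaces with parameters $v=(v_1,\ldots,v_n)$. Let $\Alt$ be the signed sum over permutations of the variables, and let $\Delta(z)=\prod_{i<j}\s(z_{ij})$. From now on $c$ and $a_i$ refer to $\gamma=\a$ and $p=-\eta$. The left boundary state is the covector on $V(v)$ given by
\begin{equation}
\langle\Omega^L(v)|f\rangle=\frac{1}{\Delta(z)}\,\Alt\Big[f(z)\prod_{k=1}^n\s(z_k+v_k-c-(k-1)\eta)\Big]\Big|_{z=(a_1,\ldots,a_n)}.\label{OL}
\end{equation}
It is entire in all parameters.

For the right end put $d=-((N+n)\eta+\sum_i\b_i)/n$ and $\bar a_i=d+\b_i$. Consider the $n^n$ points
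\begin{equation}
z_k=\bar a_{i_k}+\eta\,\#\{l>k:i_l=i_k\},\qquad i_1,\ldots,i_n\in\{1,\ldots,n\}.\label{face}
\end{equation}
Let $|\Omega^R(v)\rangle$ be the element of $\bigotimes_k\Theta_n(v_k-(N+k)\eta)$ that agrees at these points with
\begin{equation}
\omega(z)=\prod_{i<j}\s(z_{ij}-\eta)\prod_{k=1}^n\s(z_k-v_k-d+(n-k)\eta).\label{OR}
\end{equation}
Interpolating successively in $z_1,\ldots,z_n$ and using (\ref{D}), one sees that it exists and is unique. Its poles can lie only on the hypersurfaces
\begin{equation}
v_k+\b_0\in\Lb,\qquad \b_i-\b_j+l\eta\in\Lb\quad(1\leq i<j\leq n,\ |l|<n).\label{poles}
\end{equation}

The following properties are proved in Appendix B. First, for a signed permutation $w$,
\begin{equation}
\langle\Omega^L(wv)|\,C(w)=\langle\Omega^L(v)|,\qquad C(w)\,|\Omega^R(v)\rangle=|\Omega^R(wv)\rangle,\label{cov}
\end{equation}
where signs are changed with $K^L$ in the first relation and with $K^R$ in the second. Next, let $v^\uparrow=(\xi,\xi+\eta,\ldots,\xi+(n-1)\eta)$ be a string with centre $U=\xi+(n-1)h$, and let $v^\downarrow$ be its reverse. Put
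\[
b(\xi)=\prod_{i=0}^n\s(\xi-\a_i)\s(\xi-\b_i),\quad g(U)=\s(\b_0+(n-1)h\pm U),\quad [n]!=\prod_{k=1}^n\frac{\s(k\eta)}{\s(\eta)}.
\]
There are a covector $\langle\epsilon|$ and a vector $|\epsilon\rangle$, independent of $\xi,\a,\b$, such that
\begin{gather}
\langle\Omega^L(v^\uparrow)|=-\prod_{i=0}^n\s(\xi-\a_i)\,\langle\epsilon|,\qquad
g(U)|\Omega^R(v^\downarrow)\rangle=-\prod_{i=0}^n\s(\b_i-\xi)\,|\epsilon\rangle,\label{str1}\\
g(U)\langle\Omega^L(v^\uparrow)|\Omega^R(v^\uparrow)\rangle=(-1)^{n+1}[n]!\,b(\xi),\label{str2}\\
(\langle\epsilon|\otimes1)\,\Rc_n(\th-v^\uparrow_n)\cdots\Rc_1(\th-v_1^\uparrow)=q(\th,U)\,(1\otimes\langle\epsilon|).\label{qdet}
\end{gather}
Here $q(\th,U)=(-1)^n\s(\th-U+(n+1)h)/\s(\th-U-(n+1)h)$.

Let $\pi$ be the permutation $(\th,v)\to(v,\th)$, and define
\begin{equation}
\begin{aligned}
\Tc(v)&=(\langle\Omega^L(v)|\otimes1)\,C(\pi)\,(1\otimes|\Omega^R(v)\rangle)\\
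&=\langle\Omega^L(v)|T_n(v_n)\cdots T_1(v_1)|\Omega^R(v)\rangle.
\end{aligned}\label{Tc}
\end{equation}
Here $T_k(v)$ is the monodromy matrix formed from $R(\th_1-v),\ldots,R(\th_N-v)$ and the $k$-th auxiliary space. By (\ref{cov}) and the Yang-Baxter equation, $\Tc$ is symmetric in $v_1,\ldots,v_n$, and the $\Rc_k$ intertwine different orderings of the $\th_j$.

The transfer matrices are the values of $\Tc$ on two strings. For $m=0,\ldots,n$ put $x=h+u$, $y=h-u$, $U_m=u+(2m-n)h$ and
\[
v^{(m)}=(x,x+\eta,\ldots,x+(m-1)\eta,\;y,y+\eta,\ldots,y+(n-m-1)\eta).
\]
We define
\begin{equation}
\begin{aligned}
t_m(u)&=\rho(U_m)\,\Tc(v^{(m)}),\\
\rho(U)&=\frac{(-1)^{n+1+nN}}{[n]!}\,g(U)\prod_{j=1}^N\s(\th_j-(n+1)h\pm U).
\end{aligned}\label{tm}
\end{equation}
Changing the signs of the $y$-string turns $v^{(m)}$ into a single string with centre $U_m$. If both strings are written in increasing order, a signed permutation at the left end carries them to $v^\uparrow$ and involves no R-matrix at a singular point. The same holds at the right end, with decreasing order and $v^\downarrow$.

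For $m=1$ one may reflect $x$ instead. Then (\ref{cov}), (\ref{str1}) and (\ref{qdet}) give, up to a scalar function,
\[
t_1(u)\propto\mathrm{tr}_1\big[K_1^+(x)\,T_1(-x)^{-1}K^L_1(x)\,T_1(x)\big],\qquad K^+(x)=\mathrm{tr}_{2\ldots n}|\Omega^R(v^{(1)})\rangle\langle\epsilon|.
\]
Thus $t_1$ is a double-row transfer matrix in Sklyanin's form. Commutativity of all the $t_m$ will be proved in Section 4.

\section{Operator identities of the transfer matrices}

\subsection{Analytic properties}

We first evaluate $\Tc$ at $v_1=\th_1$. Write $v'=(v_2,\ldots,v_n)$, and let $\pi'$ take $(\xi,\th_2,\ldots,\th_N,v',\xi')$ to $(\xi,v',\th_2,\ldots,\th_N,\xi')$. Put
\[
M(\xi,\xi')=(\langle\Omega^L(\xi,v')|\otimes1)\,C(\pi')\,(1\otimes|\Omega^R(v',\xi')\rangle).
\]
In $X(\th_1)\Tc(\xi,v')$, use (\ref{cov}) to move $\xi$ to the last argument of $\Omega^R$. The total permutation is then $\pi'$ followed by the exchange of the two end entries. At $\xi=\th_1$ the operator of this exchange is conjugate to $\Rc(0)=1$. Hence
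\begin{equation}
X(\th_1)\,\Tc(\th_1,v')=M(\th_1,\th_1).\label{M}
\end{equation}

This shows that the R-matrices produce no poles in $t_m$. A simple pole can occur when an entry of $v^{(m)}$ equals $\th_j-\eta$, and by symmetry and quasi-periodicity it suffices to treat $j=1$. If the entry is the last of its string, the pole is cancelled by $\rho$. Otherwise the next entry equals $\th_1$. Since $M$ contains no R-matrix depending on $\th_1$, (\ref{M}) shows that the residue vanishes.

The poles (\ref{poles}) are absent as well. By (\ref{cov}) and (\ref{str1}), the vector $g(U_m)|\Omega^R\rangle$ on the two strings is symmetric in all of $\b_0,\ldots,\b_n$. Each hypersurface in (\ref{poles}) is moved off that list by some permutation of the $\b_i$, so it cannot carry a pole. Consequently $t_m$ is entire in $u,\a,\b,\th$, and holomorphic in $\eta$ where $[n]!\neq0$.

The symmetry of $\Tc$, together with (\ref{str1})--(\ref{qdet}), gives
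\begin{equation}
t_m(-u)=t_{n-m}(u),\qquad t_n(u)=b(u+h)\Phi(u-h),\qquad \Phi(u)=\prod_{j=1}^N\s(\th_j\pm u).\label{tn}
\end{equation}

\subsection{Identities at the inhomogeneous points}

We now display the dependence on $\th_1$ and claim that
\begin{equation}
\frac{K_1^L(\th_1)\,\Tc(v^{(m)};\th_1)}{q(\th_1,U_m)}=\frac{\Tc(v^{(m)};-\th_1)\,K_1^L(\th_1)}{q(-\th_1,U_m)}.\label{Kcov}
\end{equation}
The R-matrices of the sites $2,\ldots,N$ commute with $K_1^L$. So only the factor $(\langle\Omega^L(v)|\otimes1)C(\pi_1)$ matters, where $\pi_1$ takes $(\th_1,v)$ to $(v,\th_1)$. Order the strings as described after (\ref{tm}), and let $wv=v^\uparrow$. Put $\tilde w=\pi_1^{-1}w\pi_1$. By (\ref{cov}), (\ref{str1}) and (\ref{qdet}), our factor equals
\[
q(\th_1,U_m)\,(1\otimes\langle\epsilon|)\,C(\tilde w)
\]
times a scalar independent of $\th_1$. The element $\tilde w$ fixes the first entry and so commutes with its sign change. This proves (\ref{Kcov}).

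By (\ref{cov}) we also have $M(-\th_1,-\th_1)=K^R_N(\th_1)M(\th_1,\th_1)K^L_1(-\th_1)$. Take $1\leq m\leq n$. Up to order, $v^{(m)}$ at $u=\th_1-h$ is $(\th_1,v')$, and $v^{(m-1)}$ at $u=\th_1+h$ is $(-\th_1,v')$, with the same $v'$. Both have the centre $U=\th_1+(2m-n-1)h$. Combining the last relation with (\ref{M}) and (\ref{Kcov}) yields
\[
\Tc(-\th_1,v';\th_1)=\frac{q(\th_1,U)}{q(-\th_1,U)}\,Y_1\,\Tc(\th_1,v';\th_1).
\]
After permuting the sites we obtain, for all $j$ and $m=1,\ldots,n$,
\begin{equation}
\frac{t_{m-1}(\th_j+h)}{\s(2\th_j+m\eta)\,\s((m-n-1)\eta)}=Y_j\,\frac{t_m(\th_j-h)}{\s(2\th_j+(m-n-1)\eta)\,\s(m\eta)}.\label{prod}
\end{equation}
For $n=2$, eliminating $Y_j$ gives the product identity of \cite{Cao13}, up to normalization and a shift of $u$.

These relations simplify when the $t_m$ are combined. Define
\begin{equation}
\chi=\frac1{2n}\Big[\sum_{i=0}^n(\a_i+\b_i)+(N-n-1)\eta\Big],\qquad\k=\chi-h,\label{chi}
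\end{equation}
and
\begin{equation}
\hat P(u,z)=(-1)^n\prod_{p=1}^n\frac{\s(p\eta)}{\s(2\k+p\eta)}\;\sum_{m=0}^n t_m(u)\,\frac{\prod_{k=1}^n\s(z\pm(\k+v^{(m)}_k))}{\prod_{k\neq m}\s(U_m\pm U_k)},\label{P}
\end{equation}
where $k$ runs over $0,\ldots,n$ in the last denominator. Appendix C shows that the poles in $u$ cancel and that the matrix elements of $\hat P$ lie in $\Ec_{N+1}\otimes\Ec_n$.

At $z=\chi+u+p\eta$ with $0\leq p<n$, the terms with $m>p$ vanish and the term $m=p$ has a nonzero coefficient. At $z=\chi-u$ only $m=n$ survives. Thus the $t_m$ are recovered from $\hat P$ by a triangular system, and
\begin{equation}
\hat P(u,\chi-u)=b(u+h)\Phi(u-h)\times\mathrm{id}.\label{Pb}
\end{equation}

Finally, $t_n(\th_j+h)=t_0(\th_j-h)=0$ by (\ref{tn}). The identity (\ref{prod}) matches the remaining terms of $\hat P(\th_j+h,z)$ and $\hat P(\th_j-h,z)$ one by one. Indeed, its two denominators are the factors $\s(U_m\pm U_k)$ that the matched terms do not share. The result is
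\begin{equation}
\hat F(\th_j,z)=Y_j\hat F(-\th_j,z),\qquad \hat F(u,z)=\s(z\pm(\k+u))\,\hat P(u+h,z).\label{F}
\end{equation}

\section{Results for the inhomogeneous chain}

\subsection{Functional relations}

We assume, for all $i,j$ and all choices of signs,
\begin{equation}
\begin{gathered}
k\eta\notin\Lb\quad(1\leq k\leq N+n),\qquad 2\chi+k\eta\notin\Lb\quad(|k|\leq N+n),\\
\th_i\pm\th_j\pm\eta\notin\Lb,\qquad b(\pm\th_j)\neq0.
\end{gathered}\label{G}
\end{equation}
The $\th_j$ may coincide, and they may all vanish. For a scalar function $P(u,z)$ we write $F(u,z)=\s(z\pm(\k+u))P(u+h,z)$.

\begin{Theorem}\label{T1}
Under the conditions (\ref{G}), the operators $\hat P(u,z)$, and hence the $t_m(u)$, form a commuting family. A function $P\in\Ec_{N+1}\otimes\Ec_n$ is a joint eigenvalue if and only if
\begin{gather}
P(u,\chi-u)=b(u+h)\Phi(u-h),\label{i}\\
F(u,z)F(-u,z')-F(-u,z)F(u,z')\equiv0\quad\mathrm{mod}\ \Phi(u)\quad\text{for all }z,z'.\label{ii}
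\end{gather}
The multiplicity of a solution equals the dimension of its generalized eigenspace, so there are $n^N$ solutions counted with multiplicity.
\end{Theorem}

Here (\ref{ii}) means divisibility as entire functions of $u$. Multiplicity refers to the local system of equations in Step 3 below. Since the relations involve the boundaries only through $b$ and $\chi$, the spectrum is invariant under all permutations of the $2n+2$ numbers $\a_i,\b_i$, including those that mix the two ends.

\subsection{Proof of completeness}

The main point is to exclude solutions at infinity.

\begin{Lemma}\label{L}
Let $0\neq\Phi\in\Ec_J$, and suppose that $\Phi(u+h)$ and $\Phi(u-h)$ have no common zero. Suppose also that $k\eta\notin\Lb$ for $1\leq k\leq J$ and $2\l+(k+1)\eta\notin\Lb$ for $|k|\leq J$. If $P\in\Ec_{J-1}\otimes\Ec_M$ satisfies (\ref{ii}) with $\k$ replaced by $\l$, then $P=0$.
\end{Lemma}

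\noindent{\bf Proof.} Put $\mu=\l+h$. If $P(u,\mu-u)\equiv0$ and $2\mu\notin\Lb$, evenness gives $P=\s(\mu\pm u\pm z)P'$, where both indices of $P'$ are lower by two. Then
\begin{equation}
F(u,z)=\big[\s(z\pm(\l+u))\s(z\pm(\l-u))\big]\,\s(z\pm(\l+\eta+u))P'(u+h,z).\label{div}
\end{equation}
The bracket is even in $u$ and, for generic $z$, has no zero in common with $\Phi$. So $P'$ satisfies (\ref{ii}) with parameter $\l+\eta$.

Suppose $P\neq0$. Divide in this way as long as possible, which is at most $(J-1)/2$ times. Then multiply by an even theta function of $u$ to restore the first index; this preserves (\ref{ii}). With the new values of $\l$ and $\mu$, we have $P(u,\mu-u)\not\equiv0$ and $2\mu-k\eta\notin\Lb$ for $1\leq k\leq J$.

Take $z$ generic, put $z_l=z+l\eta$, and define elements of $\Ec_{2J-1}$ by
\[
\phi_l(u)=P(u,z_l)\prod_{r=0}^{l-1}\s(z_r+\mu\pm u)\prod_{r=l+1}^{J}\s(z_r-\mu\pm u),\qquad l=0,\ldots,J.
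\]
At $u=\mu-z_l$ with $l\geq1$, the functions $\phi_0,\ldots,\phi_{l-1}$ vanish and $\phi_l$ does not. As $\phi_0\neq0$, these $J+1$ functions are linearly independent. Cancelling factors gives $\phi_l(u+h)=\nu(u)\nu_l(u)F(u,z_l)$, where
\[
\nu(u)=\frac{\prod_{r=1}^J\s(z_r-\mu\pm(u+h))}{\s(z\pm(\l+u))},\qquad
\nu_l(u)=\prod_{r=0}^{l-1}\frac{\s(z_r+\l\pm u)}{\s(z_{r+1}-\l\pm u)}.
\]
The $\nu_l$ are even, and $\nu,\nu_l$ are regular at the zeros of $\Phi$. Hence (\ref{ii}) implies
\begin{equation}
\phi_l(u+h)\phi_{l'}(u-h)-\phi_l(u-h)\phi_{l'}(u+h)\equiv0\quad\mathrm{mod}\ \Phi.\label{iso}
\end{equation}

Choose $e\in\Ec_{3J-2}$ with no zero in common with $\Phi$. On $\Ec_{2J-1}$ consider the bilinear form
\[
(\phi,\psi)=\sum\mathrm{Res}\,\frac{\phi(u+h)\psi(u-h)}{\Phi(u)e(u)},
\]
summed over the zeros of $\Phi$ modulo $\Lb$. The substitution $u\to-u$ shows that it is skew, so (\ref{iso}) gives $(\phi_l,\phi_{l'})=0$.

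The form is nondegenerate. Indeed, if $\Phi$ divides $\phi(u+h)$ or $\phi(u-h)$, then by evenness $\Phi(u+h)\Phi(u-h)\in\Ec_{2J}$ divides $\phi$, so $\phi=0$. Both shifts therefore identify the $2J$-dimensional space $\Ec_{2J-1}$ with the space of remainders modulo $\Phi$, on which the residue pairing is perfect. An isotropic subspace then has dimension at most $J$, a contradiction. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{T1}.}

{\it Step 1: finiteness.} Suppose that $P$ satisfies (\ref{ii}) and $P(u,\chi-u)\equiv0$. One division as in (\ref{div}), followed by Lemma \ref{L} with $J=N$ and $\l=\k+\eta$, gives $P=0$.

The solutions of (\ref{i}) form an affine space, parallel to $\s(\chi\pm u\pm z)\,\Ec_{N-1}\otimes\Ec_{n-2}$ and of dimension $N(n-1)$. The trace of $\hat P/n^N$ is a point of it that depends holomorphically on the parameters. We have just shown that the homogeneous equations (\ref{ii}) have no solution in its hyperplane at infinity. They therefore have finitely many solutions.

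We shall also use two consequences of (\ref{i}). At any zero $u$ of $\Phi$,
\begin{equation}
P(u+h,\chi+u+h)=b(-u)\Phi(u+\eta)\neq0,\label{nz}
\end{equation}
so $F(u,\cdot)\neq0$. Moreover $P(u+h,\k-u)=b(u+\eta)\Phi(u)$. Near the zeros of $\Phi$, polynomial division in $z$ thus gives
\begin{equation}
F(u,z)\equiv\s(z\pm(\k+u))\s(z\pm(\k-u))\,G(u,z)\quad\mathrm{mod}\ \Phi,\qquad G(u,\cdot)\in\Ec_{n-1}.\label{GG}
\end{equation}

{\it Step 2: generic parameters.} At $\eta=0$ the matrix $-\Rc$ is the permutation, and $Y_j=K^L(-\th_j)K^R(\th_j)$ acts on site $j$ alone. Choose the boundary parameters so that $K^L$ and $K^R$ are diagonal at the same points $a_1,\ldots,a_n$. Their two constants $c$ in (\ref{K}), say $c_L$ and $c_R$, remain free. The eigenvalues of $Y_j$ are
\[
\frac{\s(a_i-\th_j-c_L)\,\s(a_i+\th_j-c_R)}{\s(a_i+\th_j-c_L)\,\s(a_i-\th_j-c_R)},\qquad i=1,\ldots,n,
\]
and they are generically distinct. So for generic parameters the $Y_j$ have $n^N$ distinct joint eigenvalues $(y_1,\ldots,y_N)$.

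By (\ref{F}), each matrix element of $\hat P$ in this eigenbasis satisfies
\begin{equation}
F(\th_j,z)=y_jF(-\th_j,z),\qquad j=1,\ldots,N,\label{bil}
\end{equation}
where the $y_j$ belong to its row. Hence it satisfies (\ref{ii}). Off-diagonal elements have zero boundary value by (\ref{Pb}), and vanish by Step 1. This proves commutativity, which extends to all parameters by continuity. The diagonal elements are $n^N$ distinct solutions of (\ref{i}) and (\ref{ii}), because $P$ determines the $y_j$.

Conversely, each solution satisfies (\ref{bil}) for unique $y_j$. By (\ref{GG}), this amounts to $n$ equations for each $j$, bilinear in $P$ and $y_j$. The multihomogeneous B\'ezout number on $\mathbb{P}^{N(n-1)}\times(\mathbb{P}^1)^N$ is $n^N$. It bounds the number of isolated solutions counted with multiplicity \cite{Mor87}, and our solutions are isolated by Step 1. Thus for generic parameters the solutions are simple and are exactly the eigenvalues.

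{\it Step 3: all parameters obeying (\ref{G}).} Let $P_0$ be a solution. By (\ref{nz}) we can choose a generic $z_0$ such that $F(u,z_0)\neq0$ at all zeros of $\Phi$. For nearby $P$ and nearby parameters, (\ref{ii}) is then equivalent to its case $z'=z_0$. By (\ref{GG}), it suffices to impose this case at $n-1$ further generic values of $z$.

For each of these values, the left side of (\ref{ii}) is $\s(2u)$ times an even theta function. As $\Phi$ has even order at the half-periods, (\ref{ii}) says that $\Phi$ divides this even function. Division of polynomials turns this into $N$ equations, holomorphic in $P$ and in the parameters.

We thus have $N(n-1)$ equations in $N(n-1)$ unknowns, with the isolated solution $P_0$. Under a small change of parameters, the total multiplicity of the solutions near $P_0$ is conserved \cite[Ch.~5]{Gri78}. By Step 2, the multiplicity of $P_0$ is therefore the number of generic eigenvalues that converge to it, and this number is positive. By continuity of the spectrum of a commuting family, it is also the dimension of the generalized eigenspace of $P_0$. Conversely, every eigenvalue is a limit of generic eigenvalues, and so satisfies (\ref{i}) and (\ref{ii}). \hfill$\Box$

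\section{Results for the homogeneous chain}

\subsection{$T-Q$ relation}

Let all $\th_j=0$, and keep the conditions (\ref{G}). Then $\Phi=\Phi_N$, where $\Phi_k(u)=(-\s(u)^2)^k$. In view of (\ref{nz}), the relation (\ref{ii}) says that
\begin{equation}
F(u,z)=e^{2I(u)}F(-u,z)+O(u^{2N+1}),\qquad I(u)=\sum_{k=1}^NI_ku^{2k-1},\label{I}
\end{equation}
for unique numbers $I_1,\ldots,I_N$. To interpret $I_1$, differentiate (\ref{F}) with respect to $\th_1$ at the homogeneous point. This gives $\partial_u\hat F(0,z)=H\hat F(0,z)$. Since $\hat F(0,\chi+h)$ is a nonzero scalar, $H$ belongs to the commuting family, and its eigenvalue is $E=I_1$.

Now treat $I_1,\ldots,I_N$ as unknowns. Define linear functionals
\[
\ell_i^{z,\l}(\phi)=\text{the coefficient of }u^{2i-1}\text{ in }e^{-I(u)}\s(z\pm(\l+u))\,\phi(u+h).
\]
Then (\ref{I}) states that $\ell_i^{z,\k}P(\cdot,z)=0$ for $i\leq N$. Put $\l_k=\chi+(N-k)h$, so that $\l_{N+1}=\k$. For $0\leq k\leq N$ let
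\begin{equation}
\begin{aligned}
Q_k(z)&=\big(\ell_1^{z,\l_k+h}\otimes\cdots\otimes\ell_k^{z,\l_k+h}\big)\prod_{i<j}\s(u_i\pm u_j),\\
Q_k(u|z)&=\big(\ell_1^{z,\l_k}\otimes\cdots\otimes\ell_k^{z,\l_k}\big)\prod_{i<j}\s(u_i\pm u_j)\prod_{i}\s(u_i\pm u),
\end{aligned}\label{Q}
\end{equation}
where $\ell_i$ acts on $u_i$, and $Q_0=1$. These functions belong to $\Ec_k$ and $\Ec_k\otimes\Ec_k$, and are explicit polynomials in the $I_i$.

\begin{Theorem}\label{T2}
The joint eigenvalues of the homogeneous chain are in bijection with those $(I_1,\ldots,I_N)\in\mathbb{C}^N$ for which the function $P$ defined by
\begin{equation}
\begin{aligned}
\s(2\chi)\s(2z)\,Q_N(z)\,P(u,z)={}&b(\k+\eta+z)\,\s(u\pm(\chi-z))\,Q_N(u|z-h)\\
&-b(\k+\eta-z)\,\s(u\pm(\chi+z))\,Q_N(u|z+h)
\end{aligned}\label{TQ}
\end{equation}
is entire in $z$. The eigenvalue is this $P$, and the energy is $E=I_1$.
\end{Theorem}

\noindent{\bf Proof.} Up to a nonzero constant, $Q_k(z)$ is the determinant of $\ell_1^{z,\l_k+h},\ldots,\ell_k^{z,\l_k+h}$ on $\Ec_{k-1}$. It is not identically zero. Otherwise this matrix would have a nonzero null vector in some $\Ec_{k-1}\otimes\Ec_M$, contrary to Lemma \ref{L} with $J=k$ and $\l=\l_k+h$. By antisymmetry, $Q_k(\cdot|z)$ is annihilated by $\ell_1^{z,\l_k},\ldots,\ell_k^{z,\l_k}$.

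We use the elementary identity
\begin{equation}
\s(z\pm(\l+u))\,\s(u+h\pm(\l+h+z))=-\s(\l+z\pm u)\,\s(z+h\pm(\l+h+u)).\label{shift}
\end{equation}
The factor $\s(\l+z\pm u)$ is even in $u$, so it acts triangularly on the coefficients of $u,u^3,\ldots$. For generic $z$ it follows that $\s(u\pm(\l+h+z))\phi(u)$ is annihilated by the first $k$ functionals at $(z,\l)$ if and only if $\phi$ is annihilated by those at $(z+h,\l+h)$. The same identity gives
\begin{equation}
Q_k(\l_k+h+z|z)=\Phi_k(\l_k+z)\,Q_k(z+h).\label{Qb}
\end{equation}
Both statements also hold with $z$ replaced by $-z$.

Let $P$ be an eigenvalue. Write $Q_{N+1}(u|z)=P(u,z)$ and
\[
B_N(z)=b(\k+\eta+z),\qquad B_k(z)=-\s(\l_{k+1}+z)^2\,Q_{k+1}(z+h)\quad(k<N).
\]
For $0\leq k\leq N$, the function $Q_{k+1}(\cdot|z)\in\Ec_{k+1}$ has two properties:
\begin{itemize}
\item[(a)] it is annihilated by $\ell_i^{z,\l_{k+1}}$ for $i\leq k$;
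\item[(b)] its values at $u=\l_k\pm z$ are $\Phi_k(\l_{k+1}\pm z)B_k(\pm z)$, by (\ref{Qb}) or (\ref{i}).
\end{itemize}
These determine it for generic $z$. Indeed, the difference of two such functions is $\s(u\pm(\l_k+z))\s(u\pm(\l_k-z))\phi(u)$ with $\phi\in\Ec_{k-1}$. Two applications of (\ref{shift}) show that $\phi$ is a null vector of the matrix whose determinant is $Q_k(z)$, so $\phi=0$. It follows that
\begin{equation}
\begin{aligned}
\s(2\l_k)\s(2z)\,Q_k(z)\,Q_{k+1}(u|z)={}&B_k(z)\,\s(u\pm(\l_k-z))\,Q_k(u|z-h)\\
&-B_k(-z)\,\s(u\pm(\l_k+z))\,Q_k(u|z+h),
\end{aligned}\label{TQk}
\end{equation}
because the function defined by this formula has property (a) by (\ref{shift}) and property (b) by (\ref{Qb}). The case $k=N$ is (\ref{TQ}).

Conversely, for any $I_1,\ldots,I_N$ the function $P$ in (\ref{TQ}) has properties (a) and (b), that is, it satisfies (\ref{I}) and (\ref{i}). By (\ref{chi}), both terms on the right of (\ref{TQ}) lie in $\Theta_{2N+2n+4}(0)$ as functions of $z$, and their difference is odd. If $P$ is entire, it therefore lies in $\Ec_{N+1}\otimes\Ec_n$ and is an eigenvalue by Theorem \ref{T1}. Finally, $P$ determines the $I_k$ through (\ref{I}). \hfill$\Box$

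\subsection{Bethe ansatz equations}

Fix an eigenvalue. Each $Q_k$, $1\leq k\leq N$, has $k$ pairs of opposite zeros. Let $z$ be one of these zeros, and assume $Q_{k-1}(z+h)Q_{k-1}(z-h)\neq0$. Since $B_{k-1}(-z-h)=0$, the relation (\ref{TQk}) at level $k-1$ and at the point $z+h$ becomes
\begin{multline*}
\s(2\l_{k-1})\s(\eta+2z)\,Q_{k-1}(z+h)\,Q_k(u|z+h)\\
=-\s(\l_{k-1}+z)^2\,Q_k(z+\eta)\,\s(u\pm(\l_k-z))\,Q_{k-1}(u|z).
\end{multline*}
The same holds with $z\to-z$. Insert both into (\ref{TQk}) at level $k$, whose left side vanishes. By (\ref{Qb}) and our assumption, $Q_{k-1}(\cdot|z)\not\equiv0$, so it can be cancelled. This leaves the Bethe ansatz equations
\begin{multline}
B_k(z)\,\s(\l_{k-1}-z)^2\,\s(\eta+2z)\,Q_k(z-\eta)\,Q_{k-1}(z+h)\\
=B_k(-z)\,\s(\l_{k-1}+z)^2\,\s(\eta-2z)\,Q_k(z+\eta)\,Q_{k-1}(z-h).\label{BAE}
\end{multline}
If $\pm z^{(1)}$ are the zeros of $Q_1$, the definition (\ref{Q}) gives the energy as
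\begin{equation}
E=\zeta(\chi+Nh+z^{(1)})+\zeta(\chi+Nh-z^{(1)}).\label{E}
\end{equation}

The equations (\ref{BAE}) have the usual product form, with $N$ levels and $k$ roots at level $k$. The rank enters only through $\chi$ and the number of factors in $b$. For $N=1$ they reduce to
\[
b(\l_0+z)\,\s(\l_0-z)^2=b(\l_0-z)\,\s(\l_0+z)^2.
\]
After removal of the trivial factor $\s(2z)$, this equation has $n$ pairs of roots, one for each level of $H$.

\section{Conclusions}

We have solved the spectral problem of the open $\mathbb{Z}_n$ Belavin chain with $2n+2$ independent boundary parameters. Its eigenvalues are exactly the solutions of (\ref{i}) and (\ref{ii}), and for the homogeneous chain they are given by (\ref{TQ}). This extends the solution of \cite{Cao13} from $n=2$ to every $n$ and supplies a proof of completeness with multiplicities. The formulas have the same form for all $N$, with no distinction of parity or of divisibility by $n$.

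The results have the following limits. Completeness is not claimed on the resonances excluded by (\ref{G}). The equations (\ref{BAE}) are proved as necessary conditions, while the necessary and sufficient condition is that of Theorem \ref{T2}. We have not given formulas for the eigenvectors. For $n\geq3$ there are also reflection matrices outside the family (\ref{K}), such as those of \cite{Kom97}, and these are not treated here.

\appendix
\section{Elliptic functions}

For $\mathrm{Im}\,\tau>0$ let
\[
\s(u)=\sum_{m\in\mathbb{Z}}\exp\Big\{i\pi\big[(m+\tfrac12)^2\tau+2(m+\tfrac12)(u+\tfrac12)\big]\Big\},\qquad\zeta=\s'/\s.
\]
The space $\Theta_d(s)$ consists of the entire functions satisfying
\begin{equation}
f(z+r'+r\tau)=(-1)^{d(r+r')}e^{-2\pi i[r(dz-s)+dr^2\tau/2]}f(z),\qquad r,r'\in\mathbb{Z}.\label{mult}
\end{equation}
For $d\geq1$ it has dimension $d$, and its elements are the multiples of $\prod_{i=1}^d\s(z-z_i)$ with $\sum_iz_i=s$. Also $\Theta_d(s+1)=\Theta_d(s)$ and $\Theta_d(s+\tau)=e^{2\pi iz}\Theta_d(s)$. The antisymmetric part of $\Theta_d(s)^{\otimes d}$ is spanned by
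\begin{equation}
D(z;s)=\Delta(z)\,\s(z_1+\cdots+z_d-s).\label{D}
\end{equation}
In particular, the values at $d$ points with $D\neq0$ determine an element of $\Theta_d(s)$.

The even part of $\Theta_{2d}(0)$ is denoted by $\Ec_d$. It consists of $\s(z)^{2d}$ times the polynomials of degree at most $d$ in the Weierstrass function $\wp(z)$, and has dimension $d+1$. The odd part is $\s(2z)\Ec_{d-2}$. The antisymmetric part of $\Ec_{k-1}^{\otimes k}$ is spanned by $\prod_{i<j}\s(u_i\pm u_j)$.

\section{Proofs of (\ref{RE}) and (\ref{cov})--(\ref{qdet})}

{\it Reflection equations.} The values at the points $(a_i,a_j-\delta_{ij}\eta)$, $1\leq i,j\leq n$, generically determine an element of $V(u_1,u_2)$. The operator (\ref{R}) acts on these values, because its second term vanishes at $z_{12}=\eta$. The operator $K_1^L(u)$ multiplies them by $k_1(u)$, where $k_l(u)=\s(z_l+u-c)/\s(z_l-u-c)$. It is thus enough to check the first equation (\ref{RE}) for this multiplication operator.

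The coefficients of $f(z_1,z_2)$ on the two sides are identical. Those of $f(z_2,z_1)$ agree if
\begin{multline*}
\s(u-v)\big[\s(z_{12}+u+v)k_2(u)k_2(v)-\s(z_{12}-u-v)k_1(u)k_1(v)\big]\\
=\s(u+v)\big[\s(z_{12}+u-v)k_1(v)k_2(u)-\s(z_{12}-u+v)k_1(u)k_2(v)\big].
\end{multline*}
After multiplication by $\s(z_1-u-c)\s(z_1-v-c)$, all terms lie in $\Theta_3(z_2+2c)$ as functions of $z_1$. The equality holds at $z_1=z_2$, $c+u$ and $c+v$, hence identically. Exchanging $z_1$ and $z_2$ turns $\Rc(u)$ at $\eta$ into $\Rc(-u)$ at $-\eta$, which gives the second equation.

\medskip\noindent{\it Relations (\ref{cov}).} We have
\begin{multline}
\s(\eta)\s(z_{12}+u-v)\s(z_1+v)\s(z_2+u-\eta)\\
-\s(u-v)\s(z_{12}+\eta)\s(z_2+v)\s(z_1+u-\eta)\\
=\s(z_{12})\s(\eta-u+v)\s(z_1+u)\s(z_2+v-\eta).\label{three}
\end{multline}
Indeed, all terms lie in $\Theta_2(v+\eta-z_1)$ as functions of $u$, and the equality holds at $u=v$ and $u=v+\eta$. After a common shift of $z_1$ and $z_2$, it says that
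\begin{equation}
\mathcal{A}_vf=\Alt\Big[f\prod_k\s(z_k+v_k-c-(k-1)\eta)\Big]\label{Aop}
\end{equation}
obeys $\mathcal{A}_{wv}C(w)=\mathcal{A}_v$ for every permutation $w$. This holds for any number of variables and any $c$. The sign change of $v_1$ in (\ref{OL}) follows from (\ref{K}) at $z=a_i$.

Replacing $(u,v)$ by $(-v,-u)$ in (\ref{three}) shows that $\Rc_k(v_k-v_{k+1})$ exchanges $v_k$ and $v_{k+1}$ in the function (\ref{OR}). As above, $\Rc_k$ acts on the values at the points (\ref{face}), so the same is true for $\Omega^R$. At these points $K^R_n(v_n)$ is multiplication by $\s(z_n+v_n-d)/\s(z_n-v_n-d)$, which changes the sign of $v_n$ in (\ref{OR}).

\medskip\noindent{\it Relations (\ref{str1}).} We have $V(v^\uparrow)=\Theta_n(\xi-\eta)^{\otimes n}$. Define $\langle\epsilon|$ by $\Alt f=\langle\epsilon|f\rangle D(z;\xi-\eta)$. The first relation follows from (\ref{OL}) and $a_1+\cdots+a_n=\a_0-\eta$.

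The function
\[
|\epsilon\rangle=\prod_{i<j}\s(z_{ij}-\eta)\;\s\Big(\sum_kz_k-v_1^\downarrow+(N+n)\eta\Big)
\]
belongs to the space of $\Omega^R(v^\downarrow)$. Both it and $\omega$ vanish at the points (\ref{face}) with a repeated index. At the other points,
\[
\omega=\frac{\prod_{i=1}^n\s(\b_i-\xi)}{\s(-\b_0-v_1^\downarrow)}\,|\epsilon\rangle.
\]
This is the second relation. Under the identifications of Section 2, neither $\langle\epsilon|$ nor $|\epsilon\rangle$ depends on $\xi$ or $N$.

\medskip\noindent{\it Relation (\ref{str2}).} By (\ref{cov}), the pairing $\langle\Omega^L(v)|\Omega^R(v)\rangle$ is symmetric in $v$. Comparing $v^\uparrow$ with $v^\downarrow$ in (\ref{str1}) shows that $\langle\Omega^L(v^\downarrow)|\epsilon\rangle/\prod_i\s(\xi-\a_i)$ is independent of $\a$. To compute it, take $N=0$ in $|\epsilon\rangle$ and $a_k=a+k\eta$ for $1\leq k\leq n$. Only the identity permutation contributes to (\ref{OL}), and the ratio is $-[n]!$. This gives (\ref{str2}).

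\medskip\noindent{\it Relation (\ref{qdet}).} Let $f\in V(\th,v^\uparrow)$, and let $\tilde f\in V(v^\uparrow,\th)$ be its image under the R-matrices. Write
\[
\Alt_{2\ldots n+1}f=f_1(z_1)\,D(z_2,\ldots,z_{n+1};\xi-2\eta),\qquad
\Alt_{1\ldots n}\tilde f=D(z_1,\ldots,z_n;\xi-\eta)\,f_2(z_{n+1}).
\]
Apply (\ref{Aop}) in $n+1$ variables to $f$ and to $\tilde f$. The two results are equal multiples of $D(z_1,\ldots,z_{n+1};c-\eta)$. Evaluate the first at $z_1=c-\xi+\eta$ and the second at $z_{n+1}=c-\xi$. Comparing coefficients gives
\[
(-1)^n\s(\th-\xi+\eta)\,f_1(c-\xi+\eta)=\s(\th-\xi-n\eta)\,f_2(c-\xi).
\]
Since $c$ is arbitrary, $f_2(z)=q(\th,U)f_1(z+\eta)$, which is (\ref{qdet}).

\section{Analytic properties of $\hat P$}

Under $v_k\to v_k+\tau$, the vector $\Omega^R$ acquires the factor $e^{2\pi iz}$ in the $k$-th auxiliary variable, together with the multiplier of $\s(v_k+d-(n-k)\eta)$. Each of the $N$ R-matrices on this line passes the factor on and contributes $e^{2\pi i\eta}$. The covector $\Omega^L$ absorbs it and contributes the multiplier of $\s(v_k-c-(k-1)\eta)$. Also, $\Tc$ has period $1$ in $v_k$. So in each $v_k$ it has the multipliers of $\Theta_2(c-d+(N+n-1)\eta)$.

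Since $c-d=2\k+3\eta$, the symmetric function
\[
f(v)=\Tc(v)\prod_k\s(z\pm(\k+v_k))
\]
has the multipliers of $\Theta_4((N+n+2)\eta)$ in each variable. Up to a common constant, the $m$-th term of (\ref{P}) is the product of $\rho(U_m)$, $f(v^{(m)})$ and $1/\prod_{k\neq m}\s(U_m\pm U_k)$, where $\rho\in\Ec_{N+1}$. Under $u\to u+\tau$ these acquire factors $e^{-2\pi iS}$, with $S$ equal respectively to
\begin{gather*}
(N+1)\big(2u+(2m-n)\eta+\tau\big),\qquad 4nu+(2m-n)(n-N-2)\eta+2n\tau,\\
-4nu-(2m-n)(n-1)\eta-2n\tau.
\end{gather*}
The sum is $(N+1)(2u+\tau)$, as required for $\Ec_{N+1}$. Evenness in $u$ follows from (\ref{tn}), and the dependence on $z$ is manifestly in $\Ec_n$.

It remains to cancel the simple poles at $U_m+U_{m'}=r'+r\tau$, where $\delta=m'-m>0$. At such a point $v^{(m')}$ is obtained from $v^{(m)}$ by adding $r'+r\tau$ to the $\delta$ entries $(n+1)h-U_{m'}+l\eta$, $0\leq l<\delta$. Hence (\ref{mult}) gives
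\[
f(v^{(m')})=e^{-2\pi ir\delta(n-N-2)\eta}f(v^{(m)}).
\]
For any $\phi\in\Ec_J$ it also gives $\phi(U_{m'})=e^{-2\pi ir\delta J\eta}\phi(U_m)$. Apply this to $\rho\in\Ec_{N+1}$ and to $\prod_{k\neq m,m'}\s(U\pm U_k)\in\Ec_{n-1}$. The three exponential factors cancel. The remaining denominators $\s(U_m\pm U_{m'})$ and $\s(U_{m'}\pm U_m)$ are opposite, so the residues of the terms $m$ and $m'$ cancel. Thus $\hat P$ is entire in $u$, and holomorphic in the parameters under the conditions (\ref{G}).

\end{document}
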